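\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{A short proof of the large deviations principle for the invariant measures of the 2D stochastic Navier-Stokes equations with vanishing noise correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerrai and Paskal showed that the invariant measures of the stochastic Navier-Stokes equation on the two-dimensional torus satisfy a large deviations principle, with the enstrophy as rate function, when the strength and the correlation scale of the noise vanish together. We prove their theorem by applying It\^o's formula to two bounded functions of a stationary solution. The proof needs no large deviations for the paths, no change of measure and no ergodicity.
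\end{abstract}

\section{Introduction}
This paper concerns the randomly forced Navier-Stokes system on the torus $\TT=[0,2\pi]^2$,
\begin{equation}\label{eq_intro}
\partial_t u+(u\cdot\nabla)u=\Delta u-\nabla p+\sqrt{\e\,Q_\e}\ \partial_t\xi,\qquad \operatorname{div}u=0.
\end{equation}
Here $\partial_t\xi$ is white in space and time, and $Q_\e=(I+\delta(\e)(-\Delta)^\beta)^{-1}$ smooths it in space. As $\e$ and $\delta(\e)$ go to zero, the forcing becomes both weaker and rougher. The question is how fast the invariant measures $\nu_\e$ concentrate at the origin.

For a fixed covariance, the large deviations principle (LDP) for $\nu_\e$ is due to Brze\'zniak and Cerrai \cite{bc}; see also \cite{m}. Brze\'zniak, Cerrai and Freidlin \cite{bcf} identified the enstrophy $\norm{\nabla x}_{L^2}^2$ as the limit of the corresponding quasi-potentials when the smoothing is removed. The joint limit was treated by Cerrai and Debussche \cite{cd} for the paths, and by Cerrai and Paskal \cite{cp} for the invariant measures, under the conditions $\beta>2$ and $\e\,\delta(\e)^{-2/\beta}\to0$. The proof in \cite{cp} follows the scheme of Sowers \cite{s}. It combines two kinds of uniform LDP for the paths with exponential tightness, two lemmas of \cite{bc} on long controlled trajectories, and the computation of the quasi-potential in \cite{bcf}.

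Two recent papers remove parts of this scheme. Liu, Tang and Zhang \cite{ltz} prove an LDP for stationary solutions on the whole time axis by the weak convergence method, and then contract it to a single time. Bai, Feng and Zhao \cite{bfz} dispense with exponential tightness and with one of the two uniform LDPs. Their result for \eqref{eq_intro} only requires $\beta>1$ and $\e\,\delta(\e)^{-1/\beta}\to0$, and it allows a scalar multiplicative amplitude. It relies on the remaining uniform LDP for the paths, on the Bou\'e-Dupuis formula, and on compactness properties of controlled trajectories with infinite past.

Our aim is to prove the theorem of \cite{cp} without any of these tools. We derive two inequalities for fixed $\e$. With $H$ and $V$ the usual spaces of finite energy and finite enstrophy, and $A$ the Stokes operator, they read
\begin{align}
\int_H \exp\Big(-\frac{K\norm{h-x}_H^2}{\e}\Big)\,d\nu_\e(h)&\geq \exp\Big(-\frac{\norm{x}_V^2}{\e}-M\Tr Q_\e\Big),\label{eq_I}\\
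\int_H \exp\Big(\frac{\theta\norm{h}_V^2}{\e}\Big)\,d\nu_\e(h)&\leq \exp\Big(\frac{\theta\Tr(AQ_\e)}{2(1-\theta)}\Big),\qquad 0<\theta<1.\label{eq_II}
\end{align}
In the first one, $K>0$ is arbitrary, $M$ depends only on $K$ and $\norm{x}_V$, and $\delta(\e)$ is small in terms of $M$. The traces are $o(1/\e)$, so \eqref{eq_I} with $K$ large gives the lower bound, and \eqref{eq_II} with $\theta$ close to $1$ gives the upper bound. To prove \eqref{eq_I}, we move the center of the Gaussian weight backwards in time along a reversed Navier-Stokes trajectory, and widen the weight until it becomes the constant $1$. A single submartingale inequality controls the change of the integral along the way.

Several ingredients are borrowed. The reversed trajectory is the optimal path of \cite[Theorem 4.3.1]{fw}, which was used for the Navier-Stokes equation in \cite{bcf}. Exponential moments of the enstrophy are a standard consequence of It\^o's formula \cite{ks,bc}. One with $\theta=1/2$ gives exponential tightness in \cite[Lemma 4.1]{cp}; the point here is that letting $\theta\uparrow1$ gives the whole upper bound. Testing the generator on functions of the form $e^{g/\e}$ is the idea behind the Hamilton-Jacobi approach to large deviations \cite{fl,ei,fk}, applied to invariant densities in finite dimension in \cite{bb}. Absorbing the nonlinearity in a time-dependent exponential weight is familiar from uniqueness proofs, as in \cite{ms}. We have not found \eqref{eq_I}, or this proof of the theorem, in the literature.

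The proof occupies Sections \ref{sec_rev} and \ref{sec_proof}. Section \ref{sec_weak}, which is not needed for it, shows that the method also reaches the scaling of \cite{bfz} for additive noise. Unlike the works above, we rely on the periodic boundary conditions throughout, and we obtain no LDP for the paths.

\section{Preliminaries}
Let $H$ be the space of divergence-free, mean zero fields in $[L^2(\TT)]^2$, with inner product $\langle\cdot,\cdot\rangle$, and let $P$ be the orthogonal projection onto $H$. The Stokes operator $A=-P\Delta$ has a real orthonormal basis of eigenfunctions, indexed by $j\in\mathbb{Z}^2\setminus\{0\}$, with eigenvalues $|j|^2$. We put $V=D(A^{1/2})$ and $\norm{h}_V=\norm{A^{1/2}h}_H$, with $\norm{h}_V=+\infty$ for $h\in H\setminus V$. The embedding $V\subset H$ is compact, and
\begin{equation}\label{eq_poincare}
\norm{h}_H\leq\norm{h}_V\leq\norm{Ah}_H.
\end{equation}
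The duality between $V'$ and $V$ is also written $\langle\cdot,\cdot\rangle$.

For $u,v,z\in V$, set $b(u,v,z)=\int_{\TT}(u\cdot\nabla)v\cdot z\,dx$, and define $B(u)\in V'$ by $\langle B(u),z\rangle=b(u,u,z)$. We recall from \cite{t,ks} the bounds $\norm{B(u)}_{V'}\leq c\norm{u}_H\norm{u}_V$ and $\norm{B(u)}_H\leq c\norm{u}_V\norm{Au}_H$, and the identity
\begin{equation}\label{eq_orth}
\langle B(u),Au\rangle=0,\qquad u\in D(A),
\end{equation}
which is special to the torus. If $u,v\in V$ and $r=u-v$, then $\langle B(u)-B(v),r\rangle=b(r,v,r)$, because $b(u,r,r)=0$. Ladyzhenskaya's inequality gives $|b(r,v,r)|\leq c_0\norm{v}_V\norm{r}_H\norm{r}_V$ for an absolute constant $c_0$. Hence
\begin{equation}\label{eq_lady}
2\,|\langle B(u)-B(v),r\rangle|\leq\tfrac12\norm{r}_V^2+2c_0^2\,\norm{v}_V^2\norm{r}_H^2.
\end{equation}

After projection, \eqref{eq_intro} becomes
\begin{equation}\label{eq_NS}
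du+[Au+B(u)]\,dt=\sqrt{\e\,Q_\e}\,dw,\qquad Q_\e=(I+\delta A^\beta)^{-1},
\end{equation}
where $w$ is a cylindrical Wiener process on $H$, $\beta>1$ and $\delta=\delta(\e)\in(0,1]$. We need two properties of the covariance. First, $0\leq Q_\e\leq I$, and the eigenvalues of $I-Q_\e$ are at most $\min(1,\delta|j|^{2\beta})\leq\delta^{1/\beta}|j|^2$. Thus
\begin{equation}\label{eq_Q}
\norm{h}_H^2-\delta^{1/\beta}\norm{h}_V^2\leq\norm{\sqrt{Q_\e}\,h}_H^2\leq\norm{h}_H^2,\qquad h\in V.
\end{equation}
Second, if $m\in\{0,1\}$, $\beta>m+1$ and $R=\delta^{-1/(2\beta)}$, then
\begin{equation}\label{eq_trace}
\Tr(A^mQ_\e)\leq\sum_{|j|\leq R}|j|^{2m}+R^{2\beta}\sum_{|j|>R}|j|^{2m-2\beta}\leq c_\beta\,R^{2m+2}=c_\beta\,\delta^{-(m+1)/\beta}.
\end{equation}

We take the following classical facts for granted. Each holds for every $T>0$.
\begin{enumerate}[(a)]
\item For each initial value in $V$, the equation $y'+Ay+B(y)=0$ has a unique solution $y\in C([0,T];V)\cap L^2(0,T;D(A))$, and $y'\in L^2(0,T;H)$ (see \cite[Section 3]{t}).
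\item For each $H$-valued initial value independent of $w$, equation \eqref{eq_NS} has a unique solution with paths in $C([0,T];H)\cap L^2(0,T;V)$. If $\Tr(AQ_\e)<\infty$ and $u(0)\in V$ a.s., the paths lie in $C([0,T];V)\cap L^2(0,T;D(A))$. The solutions form a Markov family, which has an invariant probability measure (see \cite[Chapter 2]{ks}).
\item Let $r$ be an adapted process with paths in $C([0,T];H)\cap L^2(0,T;V)$. Suppose that $dr=f\,dt+\Sigma\,dw$, where $f$ is progressively measurable with paths in $L^2(0,T;V')$ and $\Sigma$ is a Hilbert-Schmidt operator on $H$. Then (see \cite{kr})
\[
d\norm{r}_H^2=\big[2\langle f,r\rangle+\Tr(\Sigma\Sigma^*)\big]dt+2\langle r,\Sigma\,dw\rangle.
\]
\end{enumerate}
We also use that a bounded local submartingale is a submartingale, which follows from dominated convergence along a localizing sequence.

From now on, $\nu_\e$ is any invariant probability measure of \eqref{eq_NS}; its uniqueness plays no role. By a \emph{stationary solution} we mean a solution started with law $\nu_\e$, so that $u(t)$ has law $\nu_\e$ at every later time. Since $u(t)\in V$ for almost every $t$, Fubini's theorem gives $\nu_\e(V)=1$.

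As in \cite{cp}, we use the Freidlin-Wentzell form of the LDP. The open ball of $H$ with center $x$ and radius $\rho$ is denoted by $B_H(x,\rho)$.

\begin{definition}\label{def_LDP}
Let $U:H\to[0,+\infty]$ have compact level sets $\Phi(s)=\{U\leq s\}$. The family $\{\nu_\e\}_{\e>0}$ satisfies an LDP in $H$ with rate function $U$ if, for all $s_0\geq0$ and $\rho,\gamma>0$, the following hold for all sufficiently small $\e$.
\begin{enumerate}[(i)]
\item $\nu_\e(B_H(x,\rho))\geq\exp(-(U(x)+\gamma)/\e)$ for every $x\in\Phi(s_0)$.
\item $\nu_\e(\{h:\dist_H(h,\Phi(s))\geq\rho\})\leq\exp(-(s-\gamma)/\e)$ for every $s\in[0,s_0]$.
\end{enumerate}
\end{definition}

\begin{theorem}[Cerrai and Paskal \cite{cp}]\label{th_main}
Let $\beta>2$, and suppose that
\[
\lim_{\e\to0}\delta(\e)=0,\qquad\lim_{\e\to0}\e\,\delta(\e)^{-2/\beta}=0.
\]
Then $\{\nu_\e\}_{\e>0}$ satisfies an LDP in $H$ with rate function
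\begin{equation}\label{eq_U}
U(x)=\begin{cases}\norm{x}_V^2,&x\in V,\\ +\infty,&x\in H\setminus V.\end{cases}
\end{equation}
\end{theorem}

\section{An estimate along the reversed paths}\label{sec_rev}
In this section we prove \eqref{eq_I}. Given $x\in V$, let $y$ be the solution in (a) with $y(0)=-x$, and put $v(t)=-y(-t)$ for $t\leq0$. Since $B$ is even,
\begin{equation}\label{eq_v}
v'=Av-B(v),\qquad v(0)=x.
\end{equation}
By \eqref{eq_orth}, $\frac{d}{dt}\norm{v}_V^2=2\norm{Av}_H^2$. Therefore
\begin{equation}\label{eq_cost}
\sup_{t\leq0}\norm{v(t)}_V\leq\norm{x}_V,\qquad 2\int_{-\infty}^0\norm{Av(t)}_H^2\,dt\leq\norm{x}_V^2.
\end{equation}

\begin{theorem}\label{th_gauss}
Let $\beta>1$, $x\in V$, $K>0$ and $M\geq K\exp(c_0^2\norm{x}_V^2)$. If $4M\delta^{1/\beta}\leq1$, then \eqref{eq_I} holds.
\end{theorem}

\begin{proof}
For $t\leq0$, define
\[
k(t)=K\exp\Big(t+2c_0^2\int_t^0\norm{v(s)}_V^2\,ds\Big).
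\]
Then $k(0)=K$, and $k(t)\leq Me^t$ by \eqref{eq_poincare} and \eqref{eq_cost}. Fix $T>0$, let $u$ be a stationary solution on $[-T,0]$, and put $r=u-v$. Subtracting \eqref{eq_v} from \eqref{eq_NS} and using (c), we get
\begin{align*}
d\norm{r}_H^2={}&\big[-2\norm{r}_V^2-2\langle B(u)-B(v),r\rangle-4\langle Av,r\rangle+\e\Tr Q_\e\big]dt\\
&+2\sqrt{\e}\,\langle r,\sqrt{Q_\e}\,dw\rangle.
\end{align*}
Consider the process
\[
Z(t)=\exp\Big(\frac1\e\int_{-T}^t\big(2\norm{Av}_H^2+\e\,k\Tr Q_\e\big)\,ds-\frac{k(t)\norm{r(t)}_H^2}{\e}\Big),\qquad -T\leq t\leq0.
\]
In It\^o's formula for $Z$ the two trace terms cancel, and the drift is $\e^{-1}Z\Lambda$, where
\begin{align*}
\Lambda={}&2\norm{Av}_H^2+4k\langle Av,r\rangle+2k\norm{r}_V^2\\
&+2k^2\norm{\sqrt{Q_\e}\,r}_H^2+2k\langle B(u)-B(v),r\rangle-k'\norm{r}_H^2.
\end{align*}
We treat the three terms on the second line in turn. By \eqref{eq_Q} and $4k\delta^{1/\beta}\leq1$, by \eqref{eq_lady}, and by the definition of $k$, respectively,
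\begin{align*}
2k^2\norm{\sqrt{Q_\e}\,r}_H^2&\geq2k^2\norm{r}_H^2-\tfrac12k\norm{r}_V^2,\\
2k\langle B(u)-B(v),r\rangle&\geq-\tfrac12k\norm{r}_V^2-2c_0^2\,k\norm{v}_V^2\norm{r}_H^2,\\
-k'\norm{r}_H^2&=-k\norm{r}_H^2+2c_0^2\,k\norm{v}_V^2\norm{r}_H^2.
\end{align*}
Adding these up and completing the square, we find
\[
\Lambda\geq2\norm{Av+kr}_H^2+k\big(\norm{r}_V^2-\norm{r}_H^2\big)\geq0.
\]
So $Z$ is a local submartingale. By \eqref{eq_cost} and $k(t)\leq Me^t$,
\[
0\leq Z(t)\leq\exp\Big(\frac{\norm{x}_V^2}{\e}+M\Tr Q_\e\Big)\exp\Big(-\frac{k(t)\norm{r(t)}_H^2}{\e}\Big).
\]
In particular $Z$ is bounded, and so $\E Z(-T)\leq\E Z(0)$. As $u(-T)$ and $u(0)$ both have law $\nu_\e$, this yields
\begin{align*}
&\int_H\exp\Big(-\frac{k(-T)\norm{h-v(-T)}_H^2}{\e}\Big)\,d\nu_\e(h)\\
&\qquad\leq\exp\Big(\frac{\norm{x}_V^2}{\e}+M\Tr Q_\e\Big)\int_H\exp\Big(-\frac{K\norm{h-x}_H^2}{\e}\Big)\,d\nu_\e(h).
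\end{align*}
Now let $T\to\infty$, with $\e$ fixed. Since $k(-T)\to0$ and $v$ is bounded, the left-hand side tends to $1$ by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{th_main}}\label{sec_proof}
The level sets of \eqref{eq_U} are closed balls of $V$, so they are compact in $H$. By \eqref{eq_trace}, the hypotheses of the theorem imply
\[
\e\Tr Q_\e\leq\e\Tr(AQ_\e)\to0,\qquad\text{as }\e\to0.
\]
The theorem therefore follows from the two propositions below. In both, we fix $s_0\geq0$ and $\rho,\gamma>0$.

\subsection{Lower bound}
\begin{proposition}\label{prop_lower}
If $\beta>1$, $\delta(\e)\to0$ and $\e\Tr Q_\e\to0$, then part (i) of Definition \ref{def_LDP} holds.
\end{proposition}

\begin{proof}
Let $K=(s_0+\gamma)/\rho^2$ and $M=K\exp(c_0^2s_0)$. Take $\e$ so small that $4M\delta^{1/\beta}\leq1$ and $\e\,(M\Tr Q_\e+\log2)\leq\gamma$. For every $x\in\Phi(s_0)$, Theorem \ref{th_gauss} gives
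\[
2e^{-(U(x)+\gamma)/\e}\leq\int_He^{-K\norm{h-x}_H^2/\e}\,d\nu_\e(h)\leq\nu_\e(B_H(x,\rho))+e^{-(s_0+\gamma)/\e}.
\]
The last term is at most $e^{-(U(x)+\gamma)/\e}$, and (i) follows.
\end{proof}

\subsection{Upper bound}
\begin{proposition}\label{prop_upper}
If $\beta>2$, then \eqref{eq_II} holds. If moreover $\e\Tr(AQ_\e)\to0$, then part (ii) of Definition \ref{def_LDP} holds.
\end{proposition}

We use a lemma on real-valued processes, which assumes no integrability.

\begin{lemma}[{\em Exponential moment}]\label{lem_exp}
Let $X\geq0$ be a continuous semimartingale on $[0,1]$, with drift $\alpha\,dt$ and quadratic variation $q\,dt$, such that the law of $X(t)$ does not depend on $t$. If
\[
\alpha+\tfrac12\lambda\,q\leq\kappa\,(a-X)
\]
for some constants $\lambda,\kappa,a>0$, then $\E\,e^{\lambda X(0)}\leq e^{\lambda a}$.
\end{lemma}

\begin{proof}
For $n\geq1$ and $\xi\geq0$, let $\psi(\xi)=\exp(\lambda\xi-\xi^2/n)$ and $F(\xi)=\int_0^\xi\psi$. Then $\psi'\leq\lambda\psi$, so the drift of $F(X)$ is at most $\kappa\,\psi(X)(a-X)$. Hence
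\[
\kappa\int_0^t\psi(X)(a-X)\,ds-F(X(t))
\]
is a local submartingale, and it is bounded. Comparing its expectations at times $0$ and $1$, we get $\E[\psi(X(0))(a-X(0))]\geq0$. Since $1+z\leq e^z$,
\[
\E\,\psi(X(0))\leq\E\big[\psi(X(0))\big(1+\lambda(a-X(0))\big)\big]\leq\E\big[\psi(X(0))\,e^{\lambda(a-X(0))}\big]\leq e^{\lambda a}.
\]
Let $n\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_upper}]
Let $u$ be a stationary solution and $X=\norm{u}_V^2$. Since $\nu_\e(V)=1$ and $\Tr(AQ_\e)<\infty$, (b) allows us to apply (c) to $A^{1/2}u$. By \eqref{eq_orth},
\[
dX=\big[\e\Tr(AQ_\e)-2\norm{Au}_H^2\big]dt+2\sqrt\e\,\langle Au,\sqrt{Q_\e}\,dw\rangle.
\]
Here $q\leq4\e\norm{Au}_H^2$. For $0<\theta<1$ and $\lambda=\theta/\e$, inequality \eqref{eq_poincare} gives
\[
\alpha+\tfrac12\lambda\,q\leq\e\Tr(AQ_\e)-2(1-\theta)X=2(1-\theta)(a_\e-X),\qquad a_\e:=\frac{\e\Tr(AQ_\e)}{2(1-\theta)}.
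\]
Lemma \ref{lem_exp} now gives \eqref{eq_II}. By Chebyshev's inequality,
\[
\nu_\e(\{h:\dist_H(h,\Phi(s))\geq\rho\})\leq\nu_\e(\{h:\norm{h}_V^2>s\})\leq e^{-\theta(s-a_\e)/\e}.
\]
Choose $\theta$ with $(1-\theta)s_0\leq\gamma/2$, and then $\e$ so small that $a_\e\leq\gamma/2$. Then $\theta(s-a_\e)\geq s-\gamma$ for all $s\in[0,s_0]$.
\end{proof}

This completes the proof of Theorem \ref{th_main}.

\section{A weaker scaling}\label{sec_weak}
The trace of $AQ_\e$ entered only through the upper bound. It can be avoided by replacing the enstrophy with its Moreau-Yosida approximation. This gives the following extension, first obtained in \cite{bfz}.

\begin{theorem}
The conclusion of Theorem \ref{th_main} holds if $\beta>1$, $\delta(\e)\to0$ and $\e\,\delta(\e)^{-1/\beta}\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq_trace} we have $\e\Tr Q_\e\to0$, so Proposition \ref{prop_lower} applies and only (ii) remains. Fix $\eta\in(0,1)$ with $2\eta s_0\leq\gamma/2$. Then fix $N\geq1$ with $c_0^2(s_0+1)\leq\eta N$ and $s_0<N\rho^2$. For a stationary solution $u$, put
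\begin{align*}
&p=(I+A/N)^{-1}u,\qquad r=u-p=Ap/N,\\
&g=\langle Ap,u\rangle=\norm{p}_V^2+N\norm{r}_H^2.
\end{align*}
If $g\leq s\leq s_0$, then $p\in\Phi(s)$ and $\norm{u-p}_H<\rho$. So it suffices to bound $\mathbb{P}(g>s)$.

The operator $G=A(I+A/N)^{-1}$ satisfies $0\leq G\leq N$ and $G\leq A$. Apply (c) to $G^{1/2}u$. The martingale part of $dg$ is $2\sqrt\e\,\langle Ap,\sqrt{Q_\e}\,dw\rangle$. Since $Ap=Nr$ and $\langle B(p),Ap\rangle=0$, the drift of $g$ equals
\[
-2\norm{Ap}_H^2-2N\norm{r}_V^2-2N\langle B(u)-B(p),r\rangle+\e\Tr(GQ_\e).
\]
When $g\leq s_0+1$ we have $c_0^2N\norm{p}_V^2\norm{r}_H^2\leq\eta\norm{Ap}_H^2$. By \eqref{eq_lady}, the drift is then at most $\e N\Tr Q_\e-2(1-\eta)\norm{Ap}_H^2$.

Let $\Psi$ be a smooth concave function on $[0,\infty)$, equal to the identity on $[0,s_0]$ and constant on $[s_0+1,\infty)$, so that $0\leq\Psi'\leq1$. Set
\[
X=(1-\eta)\Psi(g)+\eta\norm{u}_H^2\leq\norm{u}_V^2.
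\]
By the concavity of $\Psi$ and the convexity of $\norm{\cdot}_H^2$, the drift and the quadratic variation of $X$ satisfy
\begin{align*}
\alpha&\leq\e N\Tr Q_\e-2(1-\eta)^2\,\Psi'(g)\norm{Ap}_H^2-2\eta\norm{u}_V^2,\\
q&\leq4\e\,\big[(1-\eta)\Psi'(g)\norm{Ap}_H^2+\eta\norm{u}_H^2\big].
\end{align*}
With $\lambda=(1-\eta)/\e$, it follows that $\alpha+\frac12\lambda q\leq\e N\Tr Q_\e-2\eta^2X$. Thus Lemma \ref{lem_exp} applies with $a=\e N\Tr Q_\e/(2\eta^2)$. On the event $g>s$ we have $X\geq(1-\eta)s$. Hence, as soon as $a\leq\gamma/2$,
\[
\mathbb{P}(g>s)\leq\exp\Big(-\frac{(1-\eta)^2s-a}{\e}\Big)\leq\exp\Big(-\frac{s-\gamma}{\e}\Big),\qquad 0\leq s\leq s_0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfz} R.~Bai, C.~Feng, H.~Zhao, \emph{Variational exponential estimates and stationary large deviations for SPDEs}, arXiv:2611.05830 (2026).

\bibitem{bb} A.~Biswas, V.~S.~Borkar, \emph{Small noise asymptotics for invariant densities for a class of diffusions: a control theoretic view}, J. Math. Anal. Appl. 360 (2009); with erratum, arXiv:1107.2277.

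\bibitem{bc} Z.~Brze\'zniak, S.~Cerrai, \emph{Large deviations principle for the invariant measures of the 2D stochastic Navier-Stokes equations on a torus}, J. Funct. Anal. 273 (2017).

\bibitem{bcf} Z.~Brze\'zniak, S.~Cerrai, M.~Freidlin, \emph{Quasipotential and exit time for 2D stochastic Navier-Stokes equations driven by space time white noise}, Probab. Theory Related Fields 162 (2015).

\bibitem{cd} S.~Cerrai, A.~Debussche, \emph{Large deviations for the two-dimensional stochastic Navier-Stokes equation with vanishing noise correlation}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019).

\bibitem{cp} S.~Cerrai, N.~Paskal, \emph{Large deviations principle for the invariant measures of the 2D stochastic Navier-Stokes equations with vanishing noise correlation}, Stoch. Partial Differ. Equ. Anal. Comput. 10 (2022); arXiv:2012.14953.

\bibitem{ei} L.~C.~Evans, H.~Ishii, \emph{A PDE approach to some asymptotic problems concerning random differential equations with small noise intensities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985).

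\bibitem{fk} J.~Feng, T.~G.~Kurtz, \emph{Large Deviations for Stochastic Processes}, American Mathematical Society, 2006.

\bibitem{fl} W.~H.~Fleming, \emph{Exit probabilities and optimal stochastic control}, Appl. Math. Optim. 4 (1978).

\bibitem{fw} M.~I.~Freidlin, A.~D.~Wentzell, \emph{Random Perturbations of Dynamical Systems}, third edition, Springer, 2012.

\bibitem{kr} N.~V.~Krylov, B.~L.~Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981).

\bibitem{ks} S.~Kuksin, A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{ltz} Y.~Liu, B.~Tang, R.~Zhang, \emph{Large deviation principles for stationary solutions and invariant measures of a class of SPDE with locally monotone coefficients}, arXiv:2604.22461 (2026).

\bibitem{m} D.~Martirosyan, \emph{Large deviations for invariant measures of the white-forced 2D Navier-Stokes equation}, J. Evol. Equ. 18 (2018).

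\bibitem{ms} J.-L.~Menaldi, S.~S.~Sritharan, \emph{Stochastic 2-D Navier-Stokes equation}, Appl. Math. Optim. 46 (2002).

\bibitem{s} R.~Sowers, \emph{Large deviations for the invariant measure of a reaction-diffusion equation with non-Gaussian perturbations}, Probab. Theory Related Fields 92 (1992).

\bibitem{t} R.~Temam, \emph{Navier-Stokes Equations and Nonlinear Functional Analysis}, second edition, SIAM, 1995.

\end{thebibliography}
\end{document}
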